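\documentclass[11pt]{amsart}
\usepackage{fullpage,times,amsmath,amsthm,amssymb}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\G}{\mathbf{G}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\coh}{\mathrm{coh}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title{Derived splinters and finite flat covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

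\begin{abstract}
Bhatt proved that a noetherian $\F_p$-scheme which splits off from its finite covers also splits off from the coherent cohomology of its proper covers. We show that on a regular separated scheme it suffices to test finite \emph{flat} covers, and even torsors under finite flat commutative group schemes. Equivalently, the scheme is a derived splinter exactly when $F^*-\lambda$ is injective on $H^1(W)$ for every vector bundle $W$ and every linear map $\lambda:W\to F^*W$. The reason is that for each proper cover there is one such torsor which kills every cohomology class, with any quasi-coherent coefficients, that the cover kills. In odd characteristic we disprove the expected extension to singular schemes: there is a projective surface with eight ordinary double points which splits off from all its finite flat covers and is not a splinter.
\end{abstract}

\maketitle

This paper studies which covers one has to examine in order to recognise a derived splinter. All schemes are noetherian, a \emph{cover} is a surjective morphism, and $F$ is the absolute Frobenius of an $\F_p$-scheme. We begin with the terminology.

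\begin{definition}
A proper cover $f:X\to S$ \emph{splits} if $\calO_S\to\R f_*\calO_X$ has a retraction in the derived category $\D(S)$. The scheme $S$ is a \emph{splinter} if all its finite covers split, and a \emph{D-splinter} if all its proper covers split.
\end{definition}

\begin{definition}
A finite cover $h:Z\to S$ \emph{linearly dominates} a proper cover $f:X\to S$ if $\calO_S\to h_*\calO_Z$ factors through $\calO_S\to \R f_*\calO_X$ in $\D(S)$.
\end{definition}

Our starting point is the main result of \cite{Bha12}; see Theorems 0.3 and 0.4 and the proof of Proposition 4.1 there.

\begin{theorem}[Bhatt]\label{bhatt}
Let $f:X\to S$ be a proper morphism of $\F_p$-schemes. There is a finite cover $\pi:Y\to X$ for which $\tau_{\geq1}\R f_*\calO_X\to\tau_{\geq1}\R(f\pi)_*\calO_Y$ is zero. If $f$ is surjective, it is linearly dominated by a finite cover of $S$. In particular, an $\F_p$-scheme is a splinter if and only if it is a D-splinter.
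\end{theorem}

We replace finite covers by a much smaller and explicit class. For a vector bundle $W$ and a linear map $\lambda:W\to F^*W$, the kernel $G_{W,\lambda}$ of $w\mapsto F^*w-\lambda w$ is a finite flat commutative group scheme. We call a torsor under such a group scheme an \emph{additive torsor}. It is a finite syntomic cover, with local equations
\[ w_i^p-\sum_j\lambda_{ij}w_j=c_i\qquad(1\leq i\leq r). \]

\begin{theorem}\label{criterion}
Let $S$ be a normal $\F_p$-scheme. Fix a regular open subscheme $U\subset S$ with affine diagonal whose complement has codimension at least $2$. The following are equivalent.
\begin{enumerate}
\item $S$ is a D-splinter.
\item Every finite flat cover of $U$ splits.
\item Every additive torsor over $U$ splits.
\item For every vector bundle $W$ on $U$ and every linear map $\lambda:W\to F^*W$, the map
\[ F^*-\lambda:H^1(U,W)\to H^1(U,F^*W) \]
is injective.
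\end{enumerate}
\end{theorem}

The main case is $U=S$, for instance a smooth projective variety. One may also take the regular locus of any normal variety. The point is that $U$ is fixed in advance and may not be shrunk to flatten a given cover. In dimension at most $2$, normal finite covers of regular schemes are flat, so only (3) and (4) add something. In higher dimension, a finite cover of a regular scheme need not be refined by a finite flat one: take a Noether normalisation of one of the rings without small Cohen--Macaulay algebras in \cite{Bha14}. We prove instead that it is always \emph{linearly} dominated by one.

\begin{theorem}\label{domination}
Let $S$ be an $\F_p$-scheme, and let $U\subset S$ be any regular open subscheme with affine diagonal. Every proper cover of $S$ is linearly dominated by a finite cover whose restriction to $U$ is an additive torsor.
\end{theorem}

For empty $U$ this is the second assertion of Theorem \ref{bhatt}, which we use when $S$ is singular. For $U=S$ our proof is independent of Theorem \ref{bhatt}. In that case, every coherent vanishing theorem that holds up to finite covers also holds up to finite syntomic covers (\S\ref{sec:app}).

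Finite flat covers always split locally. So the best one could hope for on a singular variety is that it is a D-splinter as soon as it is locally a splinter and its finite flat covers split. One could also hope for a smooth cover in Theorem \ref{domination}, or for a version in mixed characteristic. All three statements are false.

\begin{theorem}\label{sharp}
Let $k$ be an algebraically closed field of characteristic $p>2$.
\begin{enumerate}
\item If $k\neq\overline{\F}_p$, there is a projective surface $S$ over $k$, smooth except for eight ordinary double points, such that every affine open of $S$ is a splinter, every finite flat cover of $S$ splits, and $S$ is not a splinter.
\item There is a finite flat cover of a smooth projective surface over $k$ which is not linearly dominated by any finite cover with smooth source.
\item There is a proper cover of a smooth projective scheme over the Witt ring $\mathrm{W}(k)$ which is not linearly dominated by any finite cover.
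\end{enumerate}
\end{theorem}

Earlier refinements of Theorem \ref{bhatt} go in other directions. Bhatt \cite{Bha20} proved a version modulo $p$ in mixed characteristic, which identifies splinters and D-splinters among local rings of residue characteristic $p$; its global consequences are developed in \cite{BMP}. Singh \cite{Sin} showed that affine splinters in characteristic $p$ are detected by generically separable covers, and Sannai and Singh \cite{SS} studied generically Galois ones. These results do not control flatness. Closest to Theorem \ref{criterion} is the theorem of Krah and Vial \cite{KV} that a proper splinter over an algebraically closed field of characteristic $p$ has trivial Nori fundamental group scheme. That necessary condition involves group schemes over the ground field. Allowing the group scheme to vary over the base gives a necessary and sufficient one.

Killing cohomology by solving additive equations goes back to Hochster and Huneke \cite{HH} and to Huneke and Lyubeznik \cite{HL}; the interpretation through finite flat group schemes is due to Bhatt \cite{BhaG}. Maps $W\to F^*W$ are the generating morphisms of Lyubeznik \cite{Lyu}, or the $\gamma$-sheaves of Blickle \cite{Bli}. Our main tool, Proposition \ref{lift}, lifts such a map from a coherent complex to a vector bundle. On an affine scheme this is immediate from projectivity (compare \cite[\S11.2]{BL}). The work lies in doing it globally.

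\subsubsection*{Organisation of this paper}
Additive torsors are discussed in \S\ref{sec:tors}, and the lifting result is proven in \S\ref{sec:perf}. We prove Theorems \ref{criterion} and \ref{domination} in \S\ref{sec:main} and apply them in \S\ref{sec:app}. The examples proving Theorem \ref{sharp} are in \S\ref{sec:counter}, which ends with a question we could not settle.

\section{Additive torsors}\label{sec:tors}

In this section $S$ is any $\F_p$-scheme. A \emph{$\gamma$-bundle} on $S$ is a vector bundle $W$ with a linear map $\lambda:W\to F^*W$. A morphism $(W,\lambda)\to(W',\lambda')$ is a linear map $a$ with $\lambda'a=(F^*a)\lambda$. We regard $\calO_S$ as a $\gamma$-bundle through the identification $\calO_S=F^*\calO_S$.

View $W$ and $F^*W$ as vector group schemes, and consider the homomorphism
\[ \wp:W\to F^*W,\qquad \wp(w)=F^*w-\lambda w. \]
In a local basis its coordinates are $w_i^p-\sum_j\lambda_{ij}w_j$. Hence $\wp$ is finite locally free, with basis the monomials in the $w_i$ whose exponents are less than $p$. We obtain an exact sequence of fppf sheaves
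\begin{equation}\label{eq:AS}
0\to G_{W,\lambda}\to W\xrightarrow{\ \wp\ }F^*W\to0.
\end{equation}
Over an affine open, every $G_{W,\lambda}$-torsor is a fibre of $\wp$. This gives the local equations in the introduction.

\begin{example}
For $W=\calO_S$, the choices $\lambda=1$ and $\lambda=0$ give $\Z/p$ and $\alpha_p$. If $D$ is an effective Cartier divisor, the inclusion $\calO(D)\to\calO(pD)$ gives a group scheme which is $\Z/p$ away from $D$ and has fibres $\alpha_p$ along $D$.
\end{example}

\begin{lemma}\label{kill}
If $\xi\in H^1(S,W)$ satisfies $F^*\xi=\lambda\xi$, then $\xi$ pulls back to zero on some $G_{W,\lambda}$-torsor.
\end{lemma}
\begin{proof}
By \eqref{eq:AS}, $\xi$ is the image of the class of a $G_{W,\lambda}$-torsor, and a torsor becomes trivial on its own total space.
\end{proof}

The torsors we need all come from the following construction.

\begin{lemma}\label{torsor}
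Let $\epsilon:(V,\lambda)\to\calO_S$ be a surjective morphism of $\gamma$-bundles, with kernel $W$.
\begin{enumerate}
\item $(W,\lambda)$ is a $\gamma$-bundle, and the class $\xi\in H^1(S,W)$ of the extension $V$ satisfies $F^*\xi=\lambda\xi$.
\item The scheme $Z=\{v\in V:\epsilon(v)=1,\ F^*v=\lambda v\}$ is a $G_{W,\lambda}$-torsor $h:Z\to S$.
\item Evaluation $\mathrm{ev}:V^\vee\to h_*\calO_Z$ sends $\epsilon$ to $1$, and $\mathrm{ev}(\lambda^\vee F^*x)=\mathrm{ev}(x)^p$ for local sections $x$ of $V^\vee$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $(F^*\epsilon)\lambda=\epsilon$, the map $\lambda$ is a morphism from the extension $0\to W\to V\to\calO_S\to0$ to its Frobenius pullback, and it is the identity on $\calO_S$. This proves (1). Locally choose $v_0$ with $\epsilon(v_0)=1$. Then $\wp(v_0)$ lies in $F^*W$, and translation by $v_0$ identifies $Z$ with $\{w\in W:\wp(w)=-\wp(v_0)\}$. This proves (2). For (3), the tautological point $v$ of $Z$ satisfies $x(v)^p=(F^*x)(F^*v)=(F^*x)(\lambda v)$.
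\end{proof}

\section{Some facts about perfect complexes}\label{sec:perf}

In this section $S$ is a connected regular $\F_p$-scheme with affine diagonal. The functor $F^*$ is exact by Kunz's theorem \cite{Kun}.

We want to cover a coherent sheaf $N$, equipped with a map $N\to F^*N$, by a $\gamma$-bundle. The usual surjection from a sum of negative line bundles is of no use, since on a projective variety of positive dimension there is no nonzero map $\calO(-m)\to\calO(-pm)$ for $m>0$. We therefore take a finite resolution of $N$, make its terms positive by tensoring with a Koszul complex, and take the cycles in degree $0$.

\begin{notation}
Cover $S$ by nonempty affine opens $U_0,\dots,U_n$. The inclusions $U_i\to S$ are affine and $S$ is regular, so $S\setminus U_i$ is the support of an effective Cartier divisor $D_i$. The $\calO(D_i)$ form an ample family. Hence every object of $\D^b_{\coh}(S)$, being perfect, is represented by a bounded complex of vector bundles \cite[Proposition 2.3.1]{TT}.

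Let $\calC$ be the ordered \v{C}ech resolution of the sheaf $\calO_S$ for this covering. It is the union of the subcomplexes $K_m$, for $m\geq1$, with terms
\[ K_m^j=\bigoplus_{i_0<\dots<i_j}\calO\big(m(D_{i_0}+\dots+D_{i_j})\big). \]
They have three properties.
\begin{enumerate}
\item[(a)] The augmentation $\calO_S\to K_m$ is a quasi-isomorphism. Indeed, the augmented complex is the tensor product of the complexes $[\calO_S\to\calO(mD_i)]$, and the $i$-th factor is contractible on $U_i$.
\item[(b)] $F^*K_m=K_{pm}$, compatibly with augmentations.
\item[(c)] The cup product $(a\cup b)_{i_0\dots i_{r+s}}=a_{i_0\dots i_r}b_{i_r\dots i_{r+s}}$ is a map of complexes $K_m\otimes K_m\to K_{2m}\subset K_{pm}$, and $a\cup1=a$.
\end{enumerate}
\end{notation}

\begin{lemma}\label{strict}
Let $E$ be a bounded complex of vector bundles and $\gamma:E\to F^*E$ a morphism in $\D(S)$. There are a bounded complex of vector bundles $T$, a quasi-isomorphism $\iota:E\to T$, and a map of complexes $\lambda:T\to F^*T$ such that $\lambda\iota=(F^*\iota)\gamma$ in $\D(S)$.
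\end{lemma}
\begin{proof}
All intersections of the $U_i$ are affine, so $\Gamma(S,\mathcal{H}om(E,F^*E\otimes\calC))$ computes $\R\mathrm{Hom}(E,F^*E)$. Thus $\gamma$ is represented by a map of complexes $g:E\to F^*E\otimes\calC$. Since $E$ is bounded with coherent terms, $g$ lands in $F^*E\otimes K_m$ for some $m$. Put $T=E\otimes K_m$, let $\iota$ be the augmentation, and let $\lambda$ be the composite
\[ E\otimes K_m\xrightarrow{g\otimes1}F^*E\otimes K_m\otimes K_m\xrightarrow{1\otimes\cup}F^*E\otimes K_{pm}=F^*T. \]
By (c), $\lambda\iota$ is $g$ followed by the inclusion into $F^*E\otimes K_{pm}$. By (a) and (b), this represents $(F^*\iota)\gamma$.
\end{proof}

\begin{proposition}\label{lift}
Let $E\in\D^b_{\coh}(S)$ and let $\gamma:E\to F^*E$ be a morphism. There are a $\gamma$-bundle $(V,\lambda)$ and a morphism $q:V\to E$ in $\D(S)$ such that $\gamma q=(F^*q)\lambda$ and $V\to\mathcal{H}^0(E)$ is surjective.
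\end{proposition}
\begin{proof}
As $F^*$ commutes with truncation, we may replace $E$ by $\tau_{\leq0}E$. By Lemma \ref{strict}, we may then assume that $E$ is a bounded complex $T$ of vector bundles and that $\gamma$ is a map of complexes $\lambda$. Put $V=\ker(T^0\to T^1)$. The bounded complex $0\to V\to T^0\to T^1\to\cdots$ is exact, so $V$ is a vector bundle. The map $\lambda$ carries $V$ into $\ker(F^*T^0\to F^*T^1)=F^*V$. Take $q$ to be the inclusion $V\to T$.
\end{proof}

\section{The main theorem}\label{sec:main}

The only structure on $\R f_*\calO_X$ that enters the argument is its unit and its Frobenius.

\begin{proposition}\label{key}
Let $S$ be a regular $\F_p$-scheme with affine diagonal. Let $C\in\D^b_{\coh}(S)$ be equipped with morphisms $u:\calO_S\to C$ and $\varphi:F^*C\to C$. Assume that $\varphi\circ F^*u=u$ and that $u$ is nonzero at every generic point of $S$. Then there are a surjection of $\gamma$-bundles $\epsilon:(V,\lambda)\to\calO_S$ and a morphism $r:C\to V^\vee$ with
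\[ ru=\epsilon^\vee\qquad\text{and}\qquad r\varphi=\lambda^\vee\circ F^*r. \]
\end{proposition}
\begin{proof}
We may assume that $S$ is connected. As $C$ is perfect, its derived dual $E=C^\vee$ carries the map $\gamma=\varphi^\vee:E\to F^*E$. Choose $q:V\to E$ as in Proposition \ref{lift}, and put $\epsilon=u^\vee q$ and $r=q^\vee$. The two displayed identities follow by duality. Moreover
\[ (F^*\epsilon)\lambda=(F^*u^\vee)\gamma q=u^\vee q=\epsilon, \]
so $\epsilon$ is a morphism of $\gamma$-bundles.

It remains to see that the ideal $J=\epsilon(V)$ is $\calO_S$. At the generic point, $u$ is a nonzero map from a field to a complex of vector spaces, so it has a retraction. Since $V\to\mathcal{H}^0(E)$ is onto, $J$ is nonzero there. Hence all stalks of $J$ are nonzero. The last display shows that $J$ lies in the image of $F^*\epsilon$, which is the Frobenius power $J^{[p]}$. If $J_s\subset\mathfrak{m}_s$ for some $s\in S$, then $J_s\subset\mathfrak{m}_sJ_s$, contradicting Nakayama's lemma.
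\end{proof}

For a proper cover $f:X\to S$, the hypotheses hold for $C=\R f_*\calO_X$. Here $u$ is the pullback map, and $\varphi$ is adjoint to $\R f_*\calO_X\to\R f_*F_*\calO_X=F_*\R f_*\calO_X$. The map $u$ is generically nonzero because the generic fibres of $f$ are nonempty.

\begin{proof}[Proof of Theorem \ref{domination}]
Let $f:X\to S$ be a proper cover. Suppose first that $U=S$. Apply Proposition \ref{key} to $\R f_*\calO_X$, and let $h:Z\to S$ be the torsor of Lemma \ref{torsor}. Then $\rho=\mathrm{ev}\circ r:\R f_*\calO_X\to h_*\calO_Z$ is compatible with the maps from $\calO_S$, as required.

In general, Theorem \ref{bhatt} lets us assume that $f$ is finite. Put $M=f_*\calO_X$. The first paragraph gives an additive torsor $h:Z\to U$ and a linear map $M|_U\to h_*\calO_Z$ preserving $1$. It commutes with $p$-th powers, by the second identity in Proposition \ref{key} and Lemma \ref{torsor}(3). Let $j:U\to S$ be the inclusion and $I$ the ideal of the reduced complement. We get a linear map
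\[ \rho:M\to\mathcal{B}:=j_*h_*\calO_Z\times M/IM \]
to a quasi-coherent algebra, again preserving $1$ and $p$-th powers.

If $x_1,\dots,x_n$ are local generators of the module $\rho(M)$, each $x_i^p$ is a linear combination of the $x_j$. So $\rho(M)$ generates a finite subalgebra, and lies in the integral closure $\mathcal{B}'$ of $\calO_S$ in $\mathcal{B}$. The algebra $\mathcal{B}'$ is the filtered union of its coherent subalgebras, and $\mathcal{B}'|_U=h_*\calO_Z$. Choose a coherent subalgebra $\mathcal{A}$ with $\rho(M)\subset\mathcal{A}$ and $\mathcal{A}|_U=h_*\calO_Z$. Then $\Spec(\mathcal{A})\to S$ is finite and restricts to $h$ over $U$. Its image contains $S\setminus U$ because of the ring map $\mathcal{A}\to M/IM$. It linearly dominates $f$ through $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
A finite cover of $U$ extends to a finite cover of $S$ by Zariski's main theorem, so (1) implies (2). Clearly (2) implies (3).

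Assume (3), and let $F^*\xi=\lambda\xi$. By Lemma \ref{kill}, $\xi$ maps to zero in $H^1(U,W\otimes h_*\calO_Z)$ for some additive torsor $h:Z\to U$. Since $h$ splits, $\xi=0$. This gives (4).

Assume (4), and let $f:X\to S$ be a finite cover. Apply Proposition \ref{key} to $(f_*\calO_X)|_U$. By Lemma \ref{torsor}(1) and (4), the surjection $\epsilon$ has a section. So $\epsilon^\vee=ru$ has a retraction, and hence so does $u$. Since $S$ is normal and $S\setminus U$ has codimension at least $2$, we have $j_*\calO_U=\calO_S$, and the retraction extends to $S$. Thus $S$ is a splinter, and therefore a D-splinter by Theorem \ref{bhatt}. If $U=S$, the same argument applies directly to proper covers.
\end{proof}

\begin{remark}
The last step shows that (4) splits $u$ for every triple $(C,u,\varphi)$ on $U$ as in Proposition \ref{key}, whether or not it comes from a cover. For example, let $n>0$ and let $\xi\in H^n(U,W)$ satisfy $F^*\xi=\lambda\xi$. The cone of $\xi:W^\vee[-n]\to\calO_U$ underlies such a triple, so $\xi=0$. Thus condition (4) implies its analogue in all positive degrees.
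\end{remark}

\section{Application: Vanishing up to flat covers}\label{sec:app}

Linear domination is preserved by every functor on the derived category. It therefore transfers annihilation statements from one cover to another.

\begin{corollary}\label{coeff}
Let $S$ be a regular $\F_p$-scheme with affine diagonal, and let $f:X\to S$ be a proper cover. There is an additive torsor $h:Z\to S$ such that, for all $N\in\D_{\mathrm{qc}}(S)$ and all $i$,
\[ \ker\big(H^i(S,N)\to H^i(X,\mathrm{L}f^*N)\big)\subset\ker\big(H^i(S,N)\to H^i(Z,h^*N)\big). \]
\end{corollary}
\begin{proof}
Take the derived tensor product of $\calO_S\to\R f_*\calO_X\to h_*\calO_Z$ with $N$, and use the projection formula.
\end{proof}

For instance, let $L$ be a big and semiample line bundle on a smooth proper variety $S$ in characteristic $p$. By \cite[Proposition 6.3]{Bha12}, a finite cover kills $H^i(S,L^{-1})$ for $i<\dim S$. Hence so does an additive torsor, whose total space is a local complete intersection. The first assertion of Theorem \ref{bhatt} is refined in the same way, with no projectivity hypothesis.

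\begin{corollary}
Let $f:X\to S$ be a proper morphism of $\F_p$-schemes, and let $U\subset X$ be a regular open subscheme with affine diagonal. The cover $\pi$ in Theorem \ref{bhatt} can be chosen to be an additive torsor over $U$.
\end{corollary}
\begin{proof}
Let $\pi_0:Y_0\to X$ be as in Theorem \ref{bhatt}. Theorem \ref{domination} gives a cover $\pi:Y\to X$ of the required kind and a factorisation $\calO_X\to\pi_{0*}\calO_{Y_0}\to\pi_*\calO_Y$. Apply $\tau_{\geq1}\R f_*$.
\end{proof}

Likewise, plus closure is computed by extensions that are flat over a prescribed regular open set.

\begin{corollary}
Let $A\subset B$ be a finite extension of noetherian $\F_p$-domains, and let $U\subset\Spec(A)$ be a regular open subscheme. There is a finite ring extension $A\subset B'$, syntomic over $U$, with $IB\cap A\subset IB'$ for every ideal $I\subset A$.
\end{corollary}
\begin{proof}
Theorem \ref{domination} gives such a $B'$ with an $A$-linear map $B\to B'$ fixing $1$. This map carries $IB$ into $IB'$.
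\end{proof}

\section{Counterexamples}\label{sec:counter}

We now prove Theorem \ref{sharp}. Throughout, $k$ is algebraically closed of characteristic $p>2$, $E$ is an ordinary elliptic curve over $k$, and $\nu:E'\to E$ is an \'etale isogeny of degree $p$.

\subsection{A non-splinter whose finite flat covers split}

Assume $k\neq\overline{\F}_p$. We can then choose $E$ and a line bundle $L\in\Pic^0(E)$ of infinite order: take $E$ to be defined over $\overline{\F}_p$, and $L$ not to be. Let $P=\P(\calO_E\oplus L)$. Its two disjoint sections $D_0$ and $D_\infty$ are numerically equivalent and have normal bundles $L^{\pm1}$. Their complement $T$ is the $\G_m$-torsor attached to $L$. As $\deg L=0$, it is a commutative algebraic group, an extension of $E$ by $\G_m$.

Inversion on $T$ extends to an involution $\sigma$ of $P$ which exchanges $D_0$ and $D_\infty$. It fixes the eight points of $T[2]$ and acts by $-1$ on their tangent spaces. Put
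\[ S=P/\sigma. \]
This is a projective surface with eight ordinary double points. The image $D\simeq E$ of $D_0$ lies in its smooth locus. A nonzero translation-invariant $2$-form on $T$ is fixed by $\sigma$ and has simple poles along $D_0+D_\infty$, so $\omega_S\simeq\calO(-D)$. The coordinate ring of any affine open of $S$ is a direct summand of a regular $\F_p$-algebra, and so is a splinter.

The surface $S$ itself is not a splinter. Indeed, the connected smooth projective surface $P'=P\times_EE'$ is \'etale of degree $2p$ over the smooth locus of $S$. A splitting of $P'\to S$ would have the form $x\mapsto\mathrm{Tr}(ax)$ with $a$ regular away from finitely many points of $P'$. Then $a$ is constant, and $\mathrm{Tr}(a)=2pa=0$.

To control the flat covers of $S$ we need a Lefschetz property of $D_0$. The argument with Picard varieties is modelled on Totaro's study of disjoint divisors \cite{Tot}.

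\begin{lemma}\label{lefschetz}
The only irreducible complete curve in $P$ disjoint from $D_0$ is $D_\infty$. If $g:Z\to P$ is a surjection from an integral projective surface, then $g^{-1}(D_0)$ is connected.
\end{lemma}
\begin{proof}
By taking norms, one sees that $L$ has infinite order on every integral complete curve dominating $E$. A curve other than $D_\infty$ which misses $D_0$ has intersection number $0$ with $D_\infty$, so it lies in $T$. It then dominates $E$ and trivialises $L$, which is impossible.

For the second claim, we may assume by resolution of singularities that $Z$ is smooth. Suppose $g^*D_0=A+B$, where $A$ and $B$ are nonzero effective divisors with disjoint supports and $A$ dominates $D_0$. Put $C=g^*D_\infty$. Then $C^2=A\cdot C=0$ and $A^2=A\cdot g^*D_0=A\cdot C=0$, and similarly for $B$. By the Hodge index theorem, $A$ and $B$ are numerically positive multiples of $C$. So there are $a,b>0$ with $M=\calO(aA-bB)\in\Pic^0(Z)$. The bundle $M$ has infinite order, since $M|_A=g^*\calO(aD_0)|_A$. On the other hand, $M|_C$ is trivial.

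Let $C_j$ be the normalisations of the components of $C$. The kernel of $\Pic^0(Z)_{\mathrm{red}}\to\prod\Pic^0(C_j)$ is infinite, so it contains a nonzero abelian variety $Q$. Dually, the Albanese map gives a nonconstant morphism $v:Z\to Q^\vee$ which contracts every component of $C$. For $H$ ample on $Q^\vee$ we have $v^*H\cdot C=0$, so $(v^*H)^2=0$ by the Hodge index theorem. Hence the Stein factorisation of $v$ is a fibration over a curve, and $C$ is supported in its fibres. As $C^2=0$, Zariski's lemma shows that a multiple of $C$ is a sum of fibres. So $\calO(C)$ is torsion on each component of $C$. This is false for a component dominating $D_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
It remains to show that every finite flat cover $h:Y\to S$ splits. In outline, a non-split cover would trivialise $\nu$ over $D$. Lemma \ref{lefschetz} spreads the trivialisation over the complement of a finite set in $T$, flatness fills in that set, and the fixed points of $\sigma$ give a contradiction.

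\emph{Step 1.} Suppose $h$ does not split. By Serre duality \cite[Lemma 7.1]{Bha12}, the map $H^2(S,\omega_S)\to H^2(Y,h^*\omega_S)$ is not injective, so it is zero. Put $D_Y=h^*D$, and compare the sequence $0\to\omega_S\to\calO_S\to\calO_D\to0$ with its pullback. We find that $h^*H^1(D,\calO_D)$ lies in the image of
\[ \mathrm{res}:H^1(Y,\calO_Y)\to H^1(D_Y,\calO_{D_Y}). \]
For a $p$-linear operator $F$ on a finite-dimensional $k$-vector space, $F-1$ is surjective. This has two consequences. First, $H^1(-,\Z/p)=H^1(-,\calO)^{F=1}$ on proper $k$-schemes. Second, applying it to $\ker(\mathrm{res})$, an $F$-fixed class in the image of $\mathrm{res}$ has an $F$-fixed preimage.

Let $\alpha\in H^1(D,\Z/p)$ be the class of $\nu$. We conclude that $h^*\alpha$ extends to a $\Z/p$-torsor on $Y$. Replacing $Y$ by this torsor, we obtain a finite flat cover of $S$ with $h^*\alpha=0$. We show that no such cover exists.

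\emph{Step 2.} The scheme $\widetilde Y=Y\times_SP$ is finite flat over $P$, hence Cohen--Macaulay of pure dimension $2$. The \'etale cover $N=\widetilde Y\times_EE'\to\widetilde Y$ has a section $s_0$ over $\widetilde Y\times_PD_0=D_Y$. We claim that it has a section over $\widetilde Y_T=\widetilde Y\times_PT$.

Let $Z$ be the normalisation of $\widetilde Y_{\mathrm{red}}$, and $Z_i$ one of its components. By Lemma \ref{lefschetz}, the preimage of $D_0$ is connected in $Z_i$ and in each component of $N\times_{\widetilde Y}Z_i$. So the image of the pullback of $s_0$ is the full preimage of $D_0$ in one of these components, which must have degree $1$ over $Z_i$. Thus the pullback of $s_0$ extends to a section over $Z$.

The two pullbacks of this section to $Z\times_{\widetilde Y}Z$ agree on an open and closed subscheme containing the preimage of $D_0$. The complement has closed image in $P$ disjoint from $D_0$. By Lemma \ref{lefschetz}, that image lies in $D_\infty\cup\Sigma$ for a finite set $\Sigma\subset T$. Sections of \'etale covers descend along finite surjections \cite[Expos\'e IX, Proposition 3.2]{SGA1}, so $N$ has a section over the preimage of $T\setminus\Sigma$. It extends to $\widetilde Y_T$, because $N\to\widetilde Y$ is affine and $\widetilde Y$ has depth $2$ at the omitted points.

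\emph{Step 3.} The group $T'=T\times_EE'$ is connected, and $T'\to T$ has kernel $\Z/p$. Step 2 gives a $T$-morphism $s:\widetilde Y_T\to T'$. Let $\sigma$ act on $\widetilde Y$ through $P$. The map $s+s\sigma$ takes values in $\Z/p$ and is $\sigma$-invariant. Subtracting half of it from $s$, we arrange that $s\sigma=-s$.

The morphism $s$ is finite with two-dimensional image, so it is surjective. Choose a $k$-point $y$ such that $s(y)$ is a nonzero element of $\Z/p$. Then $y$ lies over $0\in T$, so $\sigma y=y$. It follows that $2s(y)=0$, which is absurd since $p$ is odd.
\end{proof}

\subsection{Smooth covers and mixed characteristic}

One construction gives both remaining examples. Lift $\nu$ to an \'etale isogeny $\mathcal{E}'\to\mathcal{E}$ of elliptic curves over $\mathrm{W}(k)$. Choose a coordinate $t$ on $\mathcal{E}/\{\pm1\}=\P^1$ which is $0$ at the origin and a unit at the other three branch points. The cover $\mathcal{E}'\to\P^1$ is generically Galois. Its group $G$ is dihedral of order $2p$, generated by $-1$ and the translations by $\ker\nu$.

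Let $\ell_1,\dots,\ell_4$ be linear forms in $x_1,x_2$ over $\mathrm{W}(k)$ which are pairwise independent modulo $p$. Consider the pencil $t=\ell_1\ell_2\ell_3\ell_4/x_0^4$ on $\P^2$, whose general member is a smooth quartic. Write $o=[1:0:0]$, and set $x_0=1$ near $o$. Four blow-ups over each of the four base sections make $t$ a morphism. In the fibre over each branch point, blow up a section in the smooth locus of $t$, and then blow up the intersection of the exceptional divisor with the strict transform of that fibre. This creates a component of multiplicity $2$. We get a smooth projective $\mathrm{W}(k)$-scheme $\mathcal{S}$ with a morphism $t:\mathcal{S}\to\P^1$, and nothing has changed near $o$.

From now on, $S$ denotes either the special fibre or the geometric generic fibre of $\mathcal{S}$, and $E'$ denotes the corresponding fibre of $\mathcal{E}'$. Let $Y$ be the normalisation of the integral surface $S\times_{\P^1}E'$. It is finite flat over $S$ and carries an action of $G$. We omit pushforwards along finite maps from the notation.

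\begin{lemma}\label{constant}
If $Z$ is an integral finite cover of $Y$, every $\calO_S$-linear map $\rho:\calO_Y\to\calO_Z$ has the form $\sum_{g\in G}a_gg$ for unique constants $a_g$.
\end{lemma}
\begin{proof}
Let $B$ be the union of the components of odd multiplicity in the four fibres over the branch points. It contains no whole fibre, so it is negative definite by Zariski's lemma. The polar divisor of a rational function has nonnegative self-intersection. Hence all regular functions on $S\setminus B$ are constant, and the same holds on its integral finite covers.

Away from $B$, a local parameter at a branch point pulls back to a unit times a square. So $Y$ is an \'etale $G$-torsor over $S\setminus B$, and there $\calO_Y\otimes\calO_Z=\prod_G\calO_Z$. Thus $\rho=\sum a_gg$ for unique regular functions $a_g$ on the preimage of $S\setminus B$, and these are constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
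Let $S$ be the special fibre. Suppose that a finite cover $Z\to S$ with $Z$ smooth linearly dominates $Y$ through $\rho$. We may assume $Z$ is connected. Choose a compositum $k(Y)k(Z)$, and let $H\subset G$ be its Galois group over $k(Z)$. By Lemma \ref{constant}, applied to the normalisation of $S$ in the compositum, $\rho=\sum a_gg$ with $a_g\in k$. As $H$ fixes the image of $\rho$, we have $a_{hg}=a_g$ for $h\in H$. Since $\sum a_g=1$, the order of $H$ is prime to $p$. So $H$ is conjugate to a subgroup of $\{\pm1\}$, and there is a finite surjection
\[ Z\to S\times_{\P^1}(E'/\{\pm1\}). \]
The map $E'/\{\pm1\}\to\P^1$ has ramification index $2$ at the image $e$ of a nonzero point of $\ker\nu$. Choose $z\in Z$ over $(o,e)$. Then $t=\ell_1\ell_2\ell_3\ell_4$ is a square in $A=\widehat\calO_{Z,z}$. The ring $A$ is factorial, its units are squares, and the $\ell_i$ are pairwise coprime in $A$ because $Z\to S$ is finite. Hence each $\ell_i$ is a square.

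Fermat's descent rules this out. Suppose that $x,y\in\mathfrak{m}_A$ are coprime and that four pairwise independent $k$-linear combinations of them are squares. Choose such a pair with $\min(\mathrm{ord}\,x,\mathrm{ord}\,y)$ least. After a linear change and scaling, the squares are $x$, $y$, $x-y$ and $x-c^2y$, with $c\neq0,\pm1$. Write $x=u^2$ and $y=v^2$. Then $u\pm v$ and $u\pm cv$ are pairwise coprime, so all four are squares. The pair $u,v$ contradicts minimality.
\end{proof}

In particular, the class in $H^1(S,(\calO_Y/\calO_S)^\vee)$ of the extension $\calO_Y$ dies on $Y$ but on no smooth finite cover. So Corollary \ref{coeff} has no analogue for smooth covers.

\begin{proof}[Proof of Theorem \ref{sharp}(3)]
Let $\mathcal{Y}$ be the normalisation of $\mathcal{S}\times_{\P^1}\mathcal{E}'$. Choose a projective birational morphism $\mathcal{X}\to\mathcal{Y}$ such that $\mathcal{X}[1/p]$ is smooth, and let $f:\mathcal{X}\to\mathcal{S}$ be the composite. Suppose a finite cover $\mathcal{Z}$ linearly dominates $f$. After enlarging it, we may assume $\mathcal{Z}$ is an integral normal cover of $\mathcal{Y}$. Write the composite
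\[ \rho:\calO_{\mathcal{Y}}\to\R f_*\calO_{\mathcal{X}}\to\calO_{\mathcal{Z}} \]
as $\sum a_gg$, where the $a_g$ are rational functions on $\mathcal{Z}$ with sum $1$. Since $\mathcal{Y}$ is an \'etale $G$-torsor over the generic point of the special fibre of $\mathcal{S}$, the $a_g$ are regular above that point. We obtain a contradiction by showing that $a_g=1/(2p)$.

Pass to the geometric generic fibres $S$, $Y$, $X$, and to a component $Z$ of that of $\mathcal{Z}$. The $a_g$ are constant by Lemma \ref{constant}. There are $p$ points of $Y$ over $o$, and their stabilisers are the $p$ subgroups of order $2$ in $G$. At such a point $y$, with stabiliser $\{1,\tau\}$, the completion of $Y$ is given by $w^2=\ell_1\ell_2\ell_3\ell_4$, and $\tau w=-w$. Consider the nonzero class
\[ \eta=\Big[\frac{w}{x_1x_2}\Big]\in H^2_y(\calO_Y)\subset H^2_o(\calO_Y),\qquad\tau\eta=-\eta. \]
The singularity is the cone over the genus one curve $\Gamma$ with the same equation in $\P(1,1,2)$, and its minimal resolution is a line bundle over $\Gamma$. The cocycle $w/(x_1x_2)$ has degree $0$, so it comes from $H^1(\Gamma,\calO_\Gamma)$. Its class therefore extends from the punctured neighbourhood of $y$ to every resolution. Hence $\eta$ maps to zero in $H^2_o(\R f_*\calO_X)$, and so $\rho(\eta)=0$.

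In characteristic $0$ the trace splits $\calO_Y\to\calO_Z$. Thus already in $H^2_o(\calO_Y)$ we have
\[ 0=\sum_{g\in G}a_g\,g\eta=\sum_{g\in G/\langle\tau\rangle}(a_g-a_{g\tau})\,g\eta. \]
The classes $g\eta$ in the last sum are supported at distinct points, so $a_g=a_{g\tau}$ for all $g$. This holds for every involution $\tau$, and the involutions generate $G$. Hence all the $a_g$ are equal, and their common value is $1/(2p)$.
\end{proof}

\begin{question}
Is a smooth projective variety in characteristic $p$ a splinter if all its finite covers by smooth varieties split? Theorem \ref{sharp}(2) shows that linear domination of arbitrary covers cannot prove this, but it is not a counterexample, and we do not know the answer. We also do not know whether an example as in Theorem \ref{sharp}(1) exists in characteristic $2$ or over $\overline{\F}_p$.
\end{question}

\begin{thebibliography}{BMP+23}

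\bibitem[Bha12a]{BhaG}
B. Bhatt. Annihilating the cohomology of group schemes. \emph{Algebra Number Theory}, 6:1561--1577, 2012.

\bibitem[Bha12b]{Bha12}
B. Bhatt. Derived splinters in positive characteristic. \emph{Compos. Math.}, 148:1757--1786, 2012. Numbering follows the September 2011 version of arXiv:1109.0354.

\bibitem[Bha14]{Bha14}
B. Bhatt. On the non-existence of small Cohen--Macaulay algebras. \emph{J. Algebra}, 411:1--11, 2014.

\bibitem[Bha20]{Bha20}
B. Bhatt. Cohen--Macaulayness of absolute integral closures. arXiv:2008.08070.

\bibitem[BL19]{BL}
B. Bhatt and J. Lurie. A Riemann--Hilbert correspondence in positive characteristic. \emph{Camb. J. Math.}, 7:71--217, 2019.

\bibitem[Bli08]{Bli}
M. Blickle. Minimal $\gamma$-sheaves. \emph{Algebra Number Theory}, 2:347--368, 2008.

\bibitem[BMP+23]{BMP}
B. Bhatt, L. Ma, Z. Patakfalvi, K. Schwede, K. Tucker, J. Waldron, and J. Witaszek. Globally $+$-regular varieties and the minimal model program for threefolds in mixed characteristic. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 138:69--227, 2023.

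\bibitem[HH92]{HH}
M. Hochster and C. Huneke. Infinite integral extensions and big Cohen--Macaulay algebras. \emph{Ann. of Math. (2)}, 135:53--89, 1992.

\bibitem[HL07]{HL}
C. Huneke and G. Lyubeznik. Absolute integral closure in positive characteristic. \emph{Adv. Math.}, 210:498--504, 2007.

\bibitem[Kun69]{Kun}
E. Kunz. Characterizations of regular local rings of characteristic $p$. \emph{Amer. J. Math.}, 91:772--784, 1969.

\bibitem[KV23]{KV}
J. Krah and C. Vial. On proper splinters in positive characteristic. arXiv:2309.02511.

\bibitem[Lyu97]{Lyu}
G. Lyubeznik. $F$-modules: applications to local cohomology and $D$-modules in characteristic $p>0$. \emph{J. Reine Angew. Math.}, 491:65--130, 1997.

\bibitem[SGA1]{SGA1}
A. Grothendieck. \emph{Rev\^etements \'etales et groupe fondamental}. Lecture Notes in Math. 224. Springer, 1971.

\bibitem[Sin99]{Sin}
A. K. Singh. Separable integral extensions and plus closure. \emph{Manuscripta Math.}, 98:497--506, 1999.

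\bibitem[SS12]{SS}
A. Sannai and A. K. Singh. Galois extensions, plus closure, and maps on local cohomology. \emph{Adv. Math.}, 229:1847--1861, 2012.

\bibitem[Tot00]{Tot}
B. Totaro. The topology of smooth divisors and the arithmetic of abelian varieties. \emph{Michigan Math. J.}, 48:611--624, 2000.

\bibitem[TT90]{TT}
R. W. Thomason and T. Trobaugh. Higher algebraic $K$-theory of schemes and of derived categories. In \emph{The Grothendieck Festschrift, Vol. III}, pages 247--435. Birkh\"auser, 1990.

\end{thebibliography}

\end{document}
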